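# Collapsing the classes of a perturbed Markov chain: a one-cut proof and a correction of the Wicks–Greenwald theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wicks and Greenwald compute the stochastically stable distribution of a perturbed Markov chain by repeatedly collapsing communicating classes of the unperturbed chain. We prove their reduction theorem by balancing probability flow across a single cut. The theorem needs a correction: as printed, it also collapses transient classes, and a four-state example shows that this can give the wrong limit. Collapsing only the closed classes is valid for every regular perturbed chain. It preserves the leading term of every stationary probability and suffices for an exact algorithm. We also determine exactly which unperturbed chains satisfy the printed statement for all perturbations.

## 1. Statement and background

### The reduction

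Let $S$ be a set of $n$ states. Markov matrices have column sums 1, and we write $M(x\to y)=M_{yx}$.

Following [1], a *perturbed process* is a family of Markov matrices $M_\epsilon$, for small $\epsilon\ge0$, whose entries are identically zero or of the form $\epsilon^kc(\epsilon)$. Here $k\ge0$ is an integer and $c$ is continuous and strictly positive. The process is *regular* if $M_\epsilon$ has exactly one closed class for $\epsilon>0$. It then has a unique stationary distribution $v_\epsilon$, which is positive exactly on that class. The limit $v_0=\lim_{\epsilon\to0}v_\epsilon$ is the *stochastically stable distribution*.

Unless another matrix is named, the words *class* (communicating class), *closed*, *recurrent* and *transient* refer to $M_0$. We write $x\leadsto y$, and say that $x$ *leads to* $y$, if $M_0$ has a path from $x$ to $y$, possibly of length zero. We write $a\sim b$ for $a=(1+o(1))b$ as $\epsilon\to0$.

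Choose some classes, including all the closed ones, and pick a representative in each. Let $P$ consist of the other states of the chosen classes, and let $R=S\setminus P$. A *block* is a chosen class or a single state outside the chosen classes. Each block contains exactly one state of $R$.

Let $M_{RR},M_{RP},M_{PR},M_{PP}$ be the corresponding submatrices of $M_0$. Every state leads to $R$, so the series $G=\sum_{k\ge0}M_{PP}^k=(I-M_{PP})^{-1}$ converges. The operators of [1] are

$$
p=\begin{pmatrix}I&M_{RP}G\end{pmatrix},\qquad
i=\begin{pmatrix}I\\ GM_{PR}\end{pmatrix},\qquad
i^*=iD^{-1},
$$

where $D$ is the diagonal matrix of the column sums $d_r\ge1$ of $i$. The *reduced process* on $R$ is

$$
Q_\epsilon=p(M_\epsilon-I)i^*+I .
$$

The main theorem of [1], Theorem 5.6, chooses *all* classes. It asserts that $Q_\epsilon$ is a regular perturbed process whose stochastically stable distribution $w_0$ satisfies $v_0=i^*w_0$. It also assumes that $M_\epsilon$ is polynomial and that $M_0\ne I$, which we do not need.

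The identity $v_0=i^*w_0$ is false in this generality (Section 5), so the printed statement cannot be proved verbatim. We prove the following, with the same operators.

**Theorem.** Let $M_\epsilon$ be a regular perturbed process, and let $T$ be the set of transient states in $P$.

**(a)** $Q_\epsilon$ is a regular perturbed process. Denote its stationary distribution by $w_\epsilon$.

**(b)** If $T=\varnothing$, as happens whenever only closed classes are chosen, then
$$v_\epsilon(x)\sim(i^*w_\epsilon)(x)\qquad\text{for every }x\in S.$$

**(c)** The stochastically stable distribution of every regular perturbed process exists. It can be computed exactly from the leading terms of the entries, using at most $n-1$ reductions of type (b) and $O(n^3)$ arithmetic operations. In particular, $v_0=i^*w_0$ in (b).

**(d)** Fix $M_0$ and $P$. Then $v_0=i^*w_0$ holds for all regular perturbations of $M_0$ if and only if every state of $T$ leads to every closed class.

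Parts (a)–(c) are the corrected theorem and the exact algorithm, with no restriction on the process. They are proved in Sections 2–4. Part (d), proved in Section 6, gives the exact range of the printed statement and is not needed for the other parts.

### Previous work

The proof in [1] uses a composition theorem for quotients and four lemmas whose proofs are omitted. Three of those lemmas rely on the Markov chain tree theorem. Wicks develops the algorithm further in his thesis [2]. I have not checked how the thesis treats transient classes.

Aggregation of closed classes has been justified, in various forms, by several methods:

- Freidlin and Wentzell [3], Gambin and Pokarowski [4], and recently Alberici, Gabrielli and Pallotta [5] use expansions over spanning trees or forests.
- Betz and Le Roux [6] use identities and asymptotics for escape probabilities.
- Landim and Xu [7] use trace processes and capacities.

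Several of these works also describe the metastable dynamics, which we do not study. For stationary distributions alone, the shortest earlier route I know combines the local equilibrium principle of Simon and Ando [8] with O'Cinneide's entrywise perturbation theorem [9]. The latter supplies the hard step, which is comparing the masses of different classes.

### What is new

The main contribution is the proof of (b). It compares $v_\epsilon$ directly with $i^*w_\epsilon$ and does the hard step with one balance equation. It needs no tree expansion, escape-probability estimate, perturbation theorem or $\epsilon$-dependent quotient. The only facts used without proof are textbook properties of finite Markov chains. The counterexample and part (d) are also new to my knowledge.

Some ingredients are classical. The first half of Step 1 below is the local equilibrium principle. Connors and Kumar [10] used balance across cuts to find orders of magnitude, and we use it to find exact constants. The recursion in (c) follows the hierarchy of cycles in [3]. Rohlicek and Willsky [11] emphasized that transient states need care in aggregation.

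I claim no novelty for the existence of a cubic algorithm. One also results from running the subtraction-free elimination of [12] on leading terms, although that does not prove the reduction theorem.

## 2. The reduced process is regular: proof of (a)

Put $L_\epsilon=M_\epsilon-I$ and $H=M_{RR}+M_{RP}GM_{PR}$. The series for $G$ shows the following.

- $p_{sx}$ is the probability that the $M_0$-chain started at $x$ first meets $R$ at $s$.
- $i_{xr}>0$ exactly when some $M_0$-path from $r$ to $x$ meets $R$ only at its start.
- $H$ is the transition matrix of the $M_0$-chain observed only on $R$.

In particular, the columns of $p$ sum to 1, and hence so do those of $Q_\epsilon$. Also $p_{rx}>0$ and $i_{xr}>0$ when $x$ is in the block of $r$. Multiplying out gives

$$
pL_0=\begin{pmatrix}H-I&0\end{pmatrix},\qquad
L_0i=\begin{pmatrix}H-I\\0\end{pmatrix},\qquad
Q_0=I+(H-I)D^{-1}. \tag{1}
$$

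Write $Q_\epsilon=pM_\epsilon i^*+(I-pi^*)$. We claim that

$$
Q_0\text{ is positive at every entry where }I-pi^*\text{ is nonzero.}\tag{2}
$$

For $r\neq s$, an inequality $p_{sx}i_{xr}>0$ gives an $M_0$-path from $r$ to $s$ with interior in $P$, so $H(r\to s)>0$. On the diagonal, $d_r=1$ forces $i^*e_r=e_r$ and so $(pi^*)_{rr}=1$, while $d_r>1$ gives $Q_0(r\to r)\ge1-1/d_r>0$. This proves (2).

Thus each entry of $Q_\epsilon$ either has a positive limit or equals the corresponding entry of $pM_\epsilon i^*$. The latter is a fixed nonnegative combination of entries of $M_\epsilon$. So $Q_\epsilon$ is a perturbed process.

It also follows that, for $r\ne s$ and small $\epsilon>0$, the matrix $Q_\epsilon$ has an edge $r\to s$ exactly when $H$ or $pM_\epsilon i^*$ does. Every such edge comes from an $M_\epsilon$-path. Conversely, every $M_\epsilon$-edge from the block of $r$ to the block of $s$ gives such an edge.

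Hence $Q_\epsilon$ and $M_\epsilon$ define the same reachability relation on $R$. The closed class $E$ of $M_\epsilon$ is a union of blocks, so $R\cap E$ is the only closed class of $Q_\epsilon$. ∎

## 3. The one-cut argument: proof of (b)

Write $v=v_\epsilon$, $w=w_\epsilon$ and $u=i^*w$. No path leaves $E$, so the distributions $u$ and $v$ vanish outside $E$, and the reduction commutes with restriction to $E$. We may therefore assume that $M_\epsilon$ is irreducible for $\epsilon>0$. Then $u$, $v$ and $w$ are strictly positive.

Since $L_\epsilon v=0$ and $Q_\epsilon w=w$, both distributions solve the same equation:

$$
pL_\epsilon v=0,\qquad pL_\epsilon u=0. \tag{3}
$$

**Step 1: $v/u$ is asymptotically constant on each closed class.** This step does not use $T=\varnothing$. Let $B$ be a closed class with representative $r$, and let $\mu$ be the stationary distribution of $M_0$ supported on $B$.

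Let $z$ be any limit point of $v$ conditioned on $B$. Stationarity of $v$ gives $z\ge M_0z$ on $B$. Both sides have total mass 1, so equality holds and $z=\mu$. Thus $v\sim v(B)\mu$ on $B$.

The rows of $M_0\mu=\mu$ indexed by $P$ give $\mu=\mu(r)\,ie_r$. Hence $i^*e_r=\mu$ and $Q_0(r\to r)=1$. If another column $s$ of $i^*$ is nonzero somewhere on $B$, then $Q_0(s\to r)>0$ by (2). Stationarity of $w$ gives

$$
w(s)\,Q_\epsilon(s\to r)\le w(r)\bigl(1-Q_\epsilon(r\to r)\bigr),
$$

so $w(s)=o(w(r))$. Thus $u\sim w(r)\mu$ on $B$, and

$$
v(x)/u(x)\sim v(B)/w(r)\qquad\text{for all }x\in B.
$$

**Step 2: cut where $v/u$ is largest.** Put $t=\max_x v(x)/u(x)$ and $h_\epsilon=v/(tu)$. Let $h\in[0,1]^S$ be the limit of $h_\epsilon$ along some sequence $\epsilon\to0$, and set

$$
X=\{x:h(x)=1\},\qquad Y=\{x:h(x)<1\}.
$$

The set $X$ is nonempty. Since $T=\varnothing$, each block is a closed class or a single state. So $X$ is a union of blocks by Step 1, and the rows of $p$ are the indicator vectors of the blocks.

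Suppose that $Y\neq\varnothing$. Let $\phi(x)$ be the probability that one $M_\epsilon$-step from $x$ crosses between $X$ and $Y$. Summing (3) over the blocks in $X$ gives

$$
\sum_X\phi\,v=\sum_Y\phi\,v,\qquad\sum_X\phi\,u=\sum_Y\phi\,u .
$$

These sums are positive by irreducibility. Divide the first equation by $t$ times the second:

$$
\frac{\sum_X\phi\,u\,h_\epsilon}{\sum_X\phi\,u}
=\frac{\sum_Y\phi\,u\,h_\epsilon}{\sum_Y\phi\,u}. \tag{4}
$$

Both sides are weighted averages of $h_\epsilon$. Along our sequence the left side tends to 1, while the right side has upper limit at most $\max_Yh<1$. This is a contradiction.

So every limit point of $h_\epsilon$ is identically 1, which means $v\sim tu$ at every state. Both $v$ and $u$ have mass 1, so $t\to1$. ∎

## 4. The exact algorithm: proof of (c)

A function asymptotic to $c\epsilon^k$, with $c>0$ and $k\in\mathbb Z$, has *leading term* $c\epsilon^k$. The zero function has leading term 0. The leading term of a sum, product or quotient of such functions is computed from those of the operands, since no cancellation occurs.

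We show by induction on $n$ that every $v_\epsilon(x)$ has a leading term, computable from those of $M_\epsilon$. This gives both the existence and the value of $v_0$.

Restrict to $E$, so that $M_\epsilon$ is irreducible. The case $n=1$ is trivial. For $n>1$, remove the self-loops by putting

$$
\lambda(x)=\sum_{y\ne x}M_\epsilon(x\to y),\qquad
J_\epsilon(x\to y)=\frac{M_\epsilon(x\to y)}{\lambda(x)}\quad(y\ne x),
$$

and $J_\epsilon(x\to x)=0$. Extended continuously to $\epsilon=0$, this is a perturbed process, irreducible for $\epsilon>0$. Its stationary distribution is proportional to $\lambda v_\epsilon$, because $M_\epsilon-I=(J_\epsilon-I)\operatorname{diag}(\lambda)$.

The matrix $J_0$ has zero diagonal, so each of its closed classes has at least two states. Reducing $J_\epsilon$ with only these classes chosen therefore gives a process $Q_\epsilon$ on fewer states. By (2), the leading terms of $Q_\epsilon$ can be read from $Q_0$ and $pJ_\epsilon i^*$. Induction gives the leading terms of $w_\epsilon$, and (b) gives

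$$
v_\epsilon(x)\sim\frac{(i^*w_\epsilon)(x)/\lambda(x)}{\sum_y(i^*w_\epsilon)(y)/\lambda(y)}.
$$

This completes the induction.

A round that removes $m\ge1$ states inverts an $m\times m$ matrix and multiplies by matrices with $O(nm)$ nonzero entries. It costs $O(n^2m)$ operations. The values of $m$ sum to at most $n-1$, so the total is $O(n^3)$. ∎

## 5. A counterexample to the printed statement

Take four states $a,b,x,y$ with the following transitions. All remaining probability goes on self-loops.

| Transitions | Probability of each |
|---|---|
| $x\to y,\ y\to x,\ x\to a,\ y\to a$ | $1/3$ |
| $a\to x,\ a\to y,\ x\to b,\ y\to b$ | $\epsilon$ |
| $b\to a$ | $6\epsilon^2$ |

This process is polynomial and is irreducible for $\epsilon>0$. In the order $(a,b,x,y)$, the balance equations give

$$
v_\epsilon\propto(1+3\epsilon,\ 1,\ 3\epsilon,\ 3\epsilon),\qquad
v_0=\left(\tfrac12,\tfrac12,0,0\right).
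$$

The classes are $\{a\}$, $\{b\}$ and the transient class $\{x,y\}$. Choose all three, as in [1]. By symmetry we may take $P=\{y\}$. Then $pe_y=\frac12e_a+\frac12e_x$ and $i^*e_x=\frac23e_x+\frac13e_y$. The nonzero off-diagonal entries of $Q_\epsilon$ are

$$
a\to x:\ \tfrac32\epsilon,\qquad x\to a:\ \tfrac13-\tfrac\epsilon6,\qquad
x\to b:\ \epsilon,\qquad b\to a:\ 6\epsilon^2 .
$$

In the order $(a,b,x)$ we get $w_\epsilon\propto(4+10\epsilon,\ 3,\ 18\epsilon)$. Hence

$$
i^*w_0=\left(\tfrac47,\tfrac37,0,0\right)\ne v_0 .
$$

The reduction loses the route $a\to y\to b$, which makes two rare jumps without visiting the representative $x$. The faulty step in [1] is Lemma 5.4, applied to a transient class.

## 6. The exact range of the printed statement: proof of (d)

### Sufficiency

Suppose that every state of $T$ leads to every closed class. This condition survives restriction to $E$, so we again assume irreducibility. By (b) we may assume $T\ne\varnothing$. We repeat the cut argument and show that $T$ contributes a negligible error. Throughout, $\nu$ denotes either $u$ or $v$.

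First,

$$
x\leadsto r\in R\quad\Longrightarrow\quad\nu(x)=O(\nu(r)). \tag{5}
$$

For $v$, apply $v(y)M_\epsilon(y\to y')\le v(y')$ along an $M_0$-path. The same argument applies to $w$, because reachability under $Q_0$ is the relation $\leadsto$ on $R$. The claim for $u$ follows, since $u(x)=\sum_si^*_{xs}w(s)$ involves only states $s\leadsto x$, and $w(r)=d_ru(r)$.

Let $t$ be the maximum of $v/u$ over the *recurrent* states. Work along any sequence $\epsilon\to0$ on which $h_\epsilon=v/(tu)$ converges to some $h\in[0,\infty]^S$. Put

$$
X=\{x\notin T:h(x)\ge1\},\qquad Y=\{x\notin T:h(x)<1\}.
$$

By Step 1, each closed class lies in $X$ or in $Y$, and at least one lies in $X$. Suppose that one lies in $Y$.

Let $f$ be the sum of the rows of $p$ indexed by $R\cap X$. Then $0\le f\le1$, with $f=1$ on $X$ and $f=0$ on $Y$. So $fL_\epsilon$ is nonpositive on $X$ and nonnegative on $Y$. It tends to zero on $T$ by (1). With $\phi=|fL_\epsilon|$, taken entrywise, equation (3) gives

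$$
\sum_X\phi\,\nu-\sum_Y\phi\,\nu=o(\nu(T)). \tag{6}
$$

Let $x\in T$. Its representative leads to closed classes on both sides of the cut. So some edge $r\to s$ of $H$, with $x\leadsto r$, crosses the cut. By (1), $\phi(r)$ has a positive limit, and (5) gives $\nu(x)=O(\phi(r)\nu(r))$. Summing over $x\in T$,

$$
0<\nu(T)=O\Bigl(\sum_X\phi\,\nu+\sum_Y\phi\,\nu\Bigr).
$$

The two sums in (6) are therefore eventually positive and asymptotically equal. So (4) holds up to a factor $1+o(1)$. This is impossible, since its left side has lower limit at least 1 and its right side has upper limit less than 1.

Thus $v\sim tu$ on the recurrent states. Both $v_0$ and $i^*w_0$ are stationary for $M_0$, the latter by (1) and $Q_0w_0=w_0$. So both give the recurrent states mass 1. Hence $t\to1$ and $v_0=i^*w_0$.

### Necessity

Suppose that $y\in T$ does not lead to a closed class $B$. Let $C$ be the set of recurrent states outside $B$. Define $M_\epsilon$ to make the following jumps, and otherwise to take an $M_0$-step:

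- from each state of $C$ to $y$, with probability $\epsilon$;
- from $y$ to the representative of $B$, with probability $\epsilon$;
- from each state of $B$ to $y$, with probability $\epsilon^2$.

Every state can now reach $y$, so this polynomial process is regular. Its closed class is $E=B\cup\{x:y\leadsto x\}$. On $E$, the indicator of $B$ is a row of $p$. So (3) gives

$$
\nu(y)=\epsilon\,\nu(B)\qquad\text{for }\nu=u,v. \tag{7}
$$

Let $N(x)$ be the expected number of visits to $y$, counting time zero, of the $M_0$-chain started at $x$. As a row vector, $N$ satisfies $NL_0=-e_y^{\mathsf T}$. Put $N'=(N|_R)\,p$, which counts only the visits made after first meeting $R$. Both vectors vanish at recurrent states. Since $y\notin R$, we have $N'(y)\le N(y)-1$.

For each of the pairs $(g,\nu)=(N,v)$ and $(g,\nu)=(N',u)$,

$$
gL_\epsilon\nu=0,\qquad gL_0\nu=-\nu(y).
$$

For the first pair this is immediate. For the second pair, the left equation follows from (3). The right one holds because $L_0u$ vanishes on $P$ by (1), and $N'=N$ on $R$.

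Subtracting the two equations gives

$$
\nu(y)=g(M_\epsilon-M_0)\nu
=g(y)\bigl(\epsilon\,\nu(C)+\epsilon^2\nu(B)\bigr)+O(\epsilon\,\nu(y)).
$$

Substitute (7), divide by $\epsilon$, and let $\epsilon\to0$. With $u_0=i^*w_0$, this yields

$$
v_0(B)=N(y)\,v_0(C),\qquad u_0(B)=N'(y)\,u_0(C).
$$

Since $v_0(B)+v_0(C)=1$, the first equation forces $v_0(C)>0$. As $N'(y)\ne N(y)$, we conclude that $u_0\ne v_0$. ∎
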